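\documentclass[a4paper]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}

\title{Breaking graph symmetries along induced rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge colouring of a graph is distinguishing if no automorphism other than the identity preserves it. Lehner showed that a countably infinite graph whose non-trivial automorphisms all move infinitely many edges has $2^{\aleph_0}$ non-isomorphic distinguishing $2$-edge colourings. We give a short proof of this theorem.
\end{abstract}

\section{Introduction}

How many colours does it take to destroy all symmetries of a graph? Babai~\cite{babai77} studied this question for trees in 1977, and Albertson and Collins~\cite{ac} later took it up for general graphs under the name of distinguishing colourings. A recurring theme is that two colours suffice when every non-trivial automorphism moves a large part of the graph. For finite graphs this is the motion lemma of Russell and Sundaram~\cite{rs}. For connected, locally finite graphs whose non-trivial automorphisms move infinitely many vertices, it was conjectured by Tucker~\cite{tucker} and proved by Babai~\cite{babai22}. Broere and Pil\'sniak proposed an edge version which allows vertices of infinite degree.

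\begin{con}[Infinite edge motion conjecture~\cite{bp}]
\label{con:iemc}
Two colours suffice for a distinguishing edge colouring of any countable, connected graph whose non-trivial automorphisms all move infinitely many edges.
\end{con}

Lehner~\cite[Theorem~4]{lehner} confirmed this in a stronger form: connectedness is not needed, and an infinite graph of this kind has $2^{\aleph_0}$ non-isomorphic such colourings. His proof first deals with the vertices of infinite degree. It then runs a recursion over the distance spheres in each infinite component of the remaining graph. Each step picks an automorphism which has survived so far and breaks it by colouring a path of vertices which it moves. An invariant keeps these paths disjoint, and a limit argument shows that no automorphism survives all steps. Recently, Lei, Wang, and Zhao~\cite{lwz} proved a list version of Conjecture~\ref{con:iemc}. Their argument rests on results about locally compact permutation groups from~\cite{lehnerlc}, which in turn build on~\cite{babai22}.

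In this note we prove Lehner's theorem in full without following any automorphisms through the construction. Having set aside the vertices of infinite degree, we take a maximal family of disjoint induced rays and cut these rays into paths of pairwise different lengths. Colouring the paths black fixes every vertex on the rays. By maximality only finite components are left, and infinite edge motion fixes those. This one step replaces the recursion, its invariant, the limit argument, and the separate treatment of the infinite components.

The ingredients have appeared before. From~\cite{lehner} we take the use of paths of different lengths, the treatment of vertices of infinite degree, the exchange argument in Lemma~\ref{lem:base}, and the way of counting the colourings. Maximal families of rays were applied to distinguishing edge colourings by Pil\'sniak and Stawiski~\cite{ps}. Stawiski~\cite{stawiski} used induced rays in his work on star-free graphs, where he also marks some of the rays by two initial paths of prescribed lengths. Our contribution is the observation that cutting up such a family of rays does all the work of the recursion in~\cite{lehner}. None of these results is assumed below; we only use Zorn's lemma and K\H{o}nig's infinity lemma.

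\section{Notions and notation}

Graphs are simple, and undefined terms are as in~\cite{diestel}. Two edge colourings $c$ and $d$ of a graph $G$ are \emph{isomorphic} if $c \circ \gamma = d$ for some automorphism $\gamma$ of $G$. The colouring $c$ is \emph{distinguishing} if $c \circ \gamma = c$ holds only for the identity. Our two colours are black and white, and the \emph{black degree} of a vertex is the number of black edges incident to it. A graph has \emph{infinite edge motion} if each of its non-trivial automorphisms moves infinitely many edges.

The \emph{length} of a path is its number of edges. A \emph{ray} is a one-way infinite path $x_0x_1x_2\ldots$, and it is \emph{induced} if $x_i$ and $x_j$ are adjacent only when $|i-j|=1$. Disjoint always means vertex disjoint.

K\H{o}nig's infinity lemma~\cite[Lemma~8.1.2]{diestel} says the following. If $V_0,V_1,\ldots$ are disjoint, finite, non-empty sets of vertices, and every vertex in $V_{i+1}$ has a neighbour in $V_i$ for all $i$, then there is a ray $x_0x_1\ldots$ with $x_i \in V_i$ for all $i$. It implies that \emph{every infinite, connected, locally finite graph contains an induced ray}: let $V_i$ consist of the vertices at distance $i$ from some chosen vertex, and note that no edge joins $V_i$ to $V_j$ when $|i-j|>1$.

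\section{Infinite edge motion and induced rays}

We begin with a lemma which tells us which vertices the colouring has to fix.

\begin{lem}
\label{lem:base}
Let $G$ have infinite edge motion. Let $F$ be a set of vertices which contains all vertices of infinite degree, and suppose that every component of $G-F$ is finite. Then the identity is the only automorphism fixing $F$ pointwise.
\end{lem}

\begin{proof}
Suppose that an automorphism $\gamma$ fixes $F$ pointwise and moves a vertex in a component $C$ of $G-F$. Then $\gamma(C)$ is also a component of $G-F$, possibly $C$ itself. Put
\[
\delta(v)=
\begin{cases}
\gamma(v) & \text{if } v \in C,\\
\gamma^{-1}(v) & \text{if } v \in \gamma(C)\setminus C,\\
v & \text{otherwise.}
\end{cases}
\]
The map $\delta$ permutes the components of $G-F$, and for each component $D$ it agrees on $F \cup D$ with $\gamma$, $\gamma^{-1}$, or the identity. As there are no edges between different components, $\delta$ is a non-trivial automorphism. It moves only finitely many vertices, each of finite degree, and hence only finitely many edges. This is a contradiction.
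\end{proof}

\begin{thm}[Lehner~\cite{lehner}]
\label{thm:main}
If $G$ is a countably infinite graph with infinite edge motion, then $G$ admits $2^{\aleph_0}$ pairwise non-isomorphic distinguishing $2$-edge colourings.
\end{thm}

\begin{proof}
Let $I=\{v_1,v_2,\ldots\}$ be the set of vertices of infinite degree, which may be finite or empty, and let $H=G-I$. By Zorn's lemma there is a maximal family $\mathcal R$ of disjoint induced rays in $H$, again possibly empty. Let $F$ consist of $I$ and all vertices on these rays. An infinite component of $G-F$ would be locally finite, so it would contain an induced ray which we could add to $\mathcal R$. Hence all components of $G-F$ are finite, and Lemma~\ref{lem:base} applies to $F$.

Given an infinite set $A=\{a_1<a_2<\cdots\}$ of positive integers, we define a colouring $c_A$. Start with all edges white and proceed as follows.
\begin{enumerate}[label=(\alph*)]
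\item \label{itm:degrees} For each $v_n$ in turn, blacken edges from $v_n$ to vertices outside $\{v_1,\ldots,v_{n-1}\}$ until $v_n$ has black degree $a_n$. This is possible because $v_n$ has infinite degree and the earlier steps gave it at most $n-1<a_n$ black edges. Later steps do not change its black degree.
\item \label{itm:rays} If $\mathcal R \neq \emptyset$, partition $A$ into infinite sets $A_R$, one for each of the countably many $R \in \mathcal R$. Cut $R$ into consecutive disjoint paths, called \emph{segments}, which cover its vertices and whose lengths are the elements of $A_R$ in increasing order. Blacken the edges of the segments. The edge of $R$ between one segment and the next stays white.
\end{enumerate}
Step~\ref{itm:degrees} only affects edges outside $H$, and step~\ref{itm:rays} only affects edges of $H$. So $v_n$ ends up with black degree $a_n$, and the black edges of $H$ are exactly those of the segments.

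To see that $c_A$ is distinguishing, let $\gamma$ be an automorphism preserving it. Like every automorphism, $\gamma$ maps $I$ onto $I$ and $H$ onto $H$. It fixes each vertex of $I$, as these have different black degrees. It maps each segment onto itself, as the segments are the components of the subgraph formed by the black edges of $H$ and have different lengths. Now let $P$ be a segment and $Q$ the next one on its ray. Since the ray is induced, the last vertex of $P$ is the only vertex of $P$ with a neighbour in $Q$. Thus $\gamma$ fixes this end of the path $P$, and therefore all of $P$. So $\gamma$ fixes $F$ pointwise, and it is the identity by Lemma~\ref{lem:base}.

It remains to count. If $F$ is infinite, then $I$ is infinite or $\mathcal R \neq \emptyset$. Accordingly, $A$ is the set of black degrees of the vertices in $I$ or the set of lengths of the maximal black paths in $H$. Both sets are invariant under isomorphism of colourings, so the $2^{\aleph_0}$ colourings $c_A$ are pairwise non-isomorphic.

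If $F$ is finite, then $F=I$. In this case $H$ has infinitely many edges. Otherwise infinitely many vertices of $H$ would have all their neighbours in the finite set $F$, two of them would have the same neighbourhood, and swapping these two would contradict Lemma~\ref{lem:base}. Take one colouring $c_A$ and recolour the edges of $H$ in all $2^{\aleph_0}$ possible ways. An automorphism taking one of the resulting colourings to another, or to itself, fixes $F$ pointwise because $v_n$ has black degree $a_n$ in both. By Lemma~\ref{lem:base} it is the identity. Hence these colourings are distinguishing and pairwise non-isomorphic.
\end{proof}

\end{document}
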